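\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\catAm}{\mathrm{cat}_{\mathrm{Am}}}
\newcommand{\vv}{\mathfrak v}

\begin{document}

\title{Topological Complexity and Simplicial Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 4$, we construct a closed $n$-manifold $N$ of positive simplicial volume with $\TC(N)<2n$. It follows that the inequality $\catAm(X\times X)\leq \TC(X)$ between amenable category and topological complexity, the subject of a question of Capovilla, L\"oh and Moraschini, is false in general. It fails by arbitrarily large amounts, and it also fails for finite aspherical complexes. We prove the same for each higher topological complexity.
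\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Farber's topological complexity \cite{Far03} counts the continuous rules needed to plan motions in a space. It is at most twice the dimension, and it attains this value for many spaces whose fundamental group is large. In this paper we show that one standard measure of largeness, positive simplicial volume, does not force it to do so.

We first recall the invariants involved. For $r\geq 2$, let $P_r\colon PX\to X^r$ be the fibration that evaluates a free path at $r$ equally spaced times. Then $\TC_r(X)$ is the least $k$ such that $X^r$ is covered by $k+1$ open sets, each admitting a section of $P_r$ \cite{Rud10}. Farber's invariant is $\TC(X)=\TC_2(X)$. The \emph{amenable category} $\catAm(X)$ is the least $k$ such that $X$ is covered by $k+1$ open sets $U$ for which $\pi_1(U,x)\to\pi_1(X,x)$ has amenable image, for every $x\in U$. For an $n$-dimensional complex, both $\TC_r(X)$ and $\catAm(X^r)$ are at most $\cat(X^r)\leq rn$, where $\cat$ is the normalized Lusternik--Schnirelmann category. Finally, the \emph{simplicial volume} $\|N\|$ of a closed oriented manifold is the infimum of the $\ell^1$-norms of its real fundamental cycles \cite{Gro82}.

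Capovilla, L\"oh and Moraschini \cite{CLM22} asked for which spaces we have
\begin{equation}\label{eq:CLM}
\catAm(X\times X)\leq \TC(X).
\end{equation}
The attraction of this inequality is that it would make bounded cohomology available for lower bounds on topological complexity. By Gromov's vanishing theorem, it would give $\TC(N)=2\dim N$ for every closed oriented manifold with $\|N\|>0$.

There is a good deal of evidence in its favour. Besides the cases treated in \cite{CLM22}, the inequality holds for right-angled Artin groups, by a theorem of Li \cite{Li23}. It holds whenever $\TC(X)=\cat(X\times X)$. This covers finite aspherical complexes with non-cyclic hyperbolic fundamental group, by work of Dranishnikov \cite{Dra20} building on Farber and Mescher \cite{FM20}; see \cite{HL22} for $\TC_r$. Grant and Mescher \cite{GM20} proved that $\TC$ is maximal for a closed manifold whose top class is a power of an atoroidal class of degree two, and bounded classes are atoroidal. See also \cite{Ori26} for recent maximality results in dimension four. To our knowledge, no space violating \eqref{eq:CLM} was known.

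Our first result gives such spaces (see Section~\ref{sec:volume}).

\begin{maintheorem}\label{thm:manifold}
Let $n\geq 4$ and $r\geq 2$. There is a closed, connected, oriented, smooth $n$-manifold $N$ with $\|N\|>0$ and
$$\TC_r(N)<rn=\catAm(N^r).$$
In particular, there is a closed $4$-manifold of positive simplicial volume whose topological complexity is at most $7$.
\end{maintheorem}

The method bears some resemblance to Lupton and Scherer's work on H-spaces \cite{LS13}. On a group, motion planning is governed by the difference map $(x,y)\mapsto xy^{-1}$. Their observation is that the group law can be discarded: local differences, which continuously assign to two points something carrying one to the other, are enough to bound $\TC_r$ from above. They look for differences in a given space. We go the other way, and build a space that contains prescribed differences. Starting with a manifold $M$, we adjoin a difference for each vertex of a triangulation of $M^r$. We then adjoin elements that make the differences on neighbouring top simplices conjugate, in the manner of Higman, Neumann and Neumann \cite{HNN49}. The top simplices now cancel in pairs, and one local rule becomes unnecessary.

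The difficulty is to do this without losing the simplicial volume. Bounded classes extend over graphs of groups with amenable edge groups \cite{Gro82,BBFIPP14}, but our edge groups are non-abelian free groups. What saves us is that the new group splits in two transverse ways. This allows a \emph{product} of two bounded classes to extend, even when the factors cannot both do so.

Our second result shows that \eqref{eq:CLM} also fails as a statement about groups (see Section~\ref{sec:aspherical}).

\begin{maintheorem}\label{thm:aspherical}
Let $M$ be a closed, connected, oriented hyperbolic $n$-manifold with $n\geq 3$, and let $r\geq 2$. By attaching finitely many cells of dimension at most two to $M$, one can obtain an aspherical complex $X$ such that $\pi_1(M)\to\pi_1(X)$ is injective and
$$\TC_r(X)<rn=\catAm(X^r).$$
\end{maintheorem}

Taking products makes the gap in either theorem as large as we like.

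The paper is arranged as follows. Section~\ref{sec:notation} recalls the results we quote and gives a criterion, in terms of differences, for the top obstruction to motion planning to vanish. Section~\ref{sec:volume} contains the construction and the proof of Theorem~\ref{thm:manifold}. In Section~\ref{sec:aspherical} we vary the construction to prove Theorem~\ref{thm:aspherical}. Section~\ref{sec:questions} lists some questions that remain.

\section{Notational conventions and basic facts}\label{sec:notation}

All covering invariants are normalized, so that they vanish on a point. Adding one to both sides does not affect \eqref{eq:CLM}. Paths are composed from left to right. We write $A_H$ for the coinvariants of an $H$-module $A$.

We use the following facts from \cite{Gro82}. Here $N$ and $N'$ are closed, connected, oriented manifolds.
\begin{enumerate}
\item[(a)] If a bounded class in $H^*_b(\pi_1(N);\R)$ is non-zero on $[N]$, then $\|N\|>0$.
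\item[(b)] If $\|N\|>0$ and $\|N'\|>0$, then $\|N\times N'\|>0$.
\item[(c)] If $\|N\|>0$, then $\catAm(N)=\dim N$. This is the vanishing theorem, together with the bound $\catAm\leq\dim$.
\item[(d)] If $N$ is hyperbolic of dimension at least two, then the signed volume of geodesic simplices defines a bounded class that is non-zero on $[N]$.
\end{enumerate}

Next we recall the top obstruction to motion planning. For a group $G$, let $\Delta\leq G^r$ be the diagonal subgroup, and put
$$S=G^r/\Delta,\qquad I=\ker(\Z S\to\Z),$$
where $\Z S\to\Z$ is the augmentation. The \emph{canonical class} $\vv\in H^1(G^r;I)$ is the image of $1\in H^0(G^r;\Z)$ under the connecting homomorphism of $0\to I\to\Z S\to\Z\to 0$. We also write $\vv$ for its pullback to any space over $BG^r$.

\begin{proposition}\label{prop:obstruction}
Let $W$ be a connected finite complex of dimension $n$ with fundamental group $G$, and suppose that $d=rn\geq 3$. If $\vv^d=0$ in $H^d(W^r;I^{\otimes d})$, then $\TC_r(W)\leq d-1$.
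\end{proposition}

This is Schwarz's obstruction theory \cite{Sch66}, in the form used by Costa and Farber \cite{CF10} for $r=2$. In detail, $\TC_r(W)\leq d-1$ exactly when the $d$-fold fibrewise join of $P_r$ has a section. The fibre of $P_r$ has $S$ as its set of components, so the fibre of the join is $(d-2)$-connected, with $\pi_{d-1}=I^{\otimes d}$. The primary obstruction to a section is $\vv^d$ up to sign, and there are no others, since $\dim W^r=d$.

For the rest of the paper, $M$ is a closed, connected, oriented, smooth manifold of dimension $n\geq 3$, with base point $x_0$ and fundamental group $\pi$. We fix $r\geq2$ and put
$$Z=M^r,\qquad d=rn.$$
Give $Z$ the barycentric subdivision of a triangulation. The barycentre of a $j$-simplex is said to have \emph{colour} $j$. Each $d$-simplex $\sigma$ then has exactly one vertex $z(\sigma,j)$ of each colour $j=0,\ldots,d$. We order the vertices of every simplex by colour, and write the fundamental cycle of $Z$ as $\sum\varepsilon(\sigma)\sigma$, with $\varepsilon(\sigma)=\pm1$.

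Pair each $d$-simplex with its neighbour across the face opposite its vertex of colour $0$. Since the common face cancels in the boundary of the fundamental cycle, the two simplices have opposite signs. Let $\mathcal P$ be the set of these pairs $P=(\sigma,\sigma')$, ordered so that $\varepsilon(\sigma)=1$.

Choose a lift $\tilde z$ of each vertex $z$ to the universal cover $\widetilde Z$, and a lift $\tilde\sigma$ of each $d$-simplex $\sigma$. The vertex of $\tilde\sigma$ of colour $j$ has the form
$$\tilde\sigma_j=\gamma(\sigma,j)\,\tilde z,\qquad z=z(\sigma,j),$$
for a unique $\gamma(\sigma,j)=\big(\gamma_1(\sigma,j),\ldots,\gamma_r(\sigma,j)\big)\in\pi^r$.

\begin{definition}
Given a homomorphism $\pi\to G$, a \emph{difference with values in $G$} is a $\pi^r$-equivariant map $D$ from the vertices of $\widetilde Z$ to $S=G^r/\Delta$.
\end{definition}

For $r=2$, we may identify $S$ with $G$ by $(a,b)\Delta\mapsto ab^{-1}$. Equivariance then reads $D(ax,by)=aD(x,y)b^{-1}$, which is the rule obeyed by $xy^{-1}$. A difference amounts to a local difference, at the level of fundamental groups, on the open star of each vertex. Stars of the same colour are disjoint, so this gives $d+1$ local rules. The next lemma provides a way to save one.

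\begin{lemma}\label{lem:cancel}
Let $D$ be a difference with values in $G$, and let $H\leq G^r$ be a subgroup containing the image of $\pi^r$. Suppose that for each $P=(\sigma,\sigma')\in\mathcal P$ there is an element $a_P\in H$ with
$$D(\tilde\sigma_j)=a_P\,D(\tilde\sigma'_j)\qquad\text{for all } j=0,\ldots,d.$$
Then the evaluation $\langle\vv^d,[Z]\rangle$ has zero image in $(I^{\otimes d})_H$.
\end{lemma}

\begin{proof}
We may regard $D$ as an equivariant $0$-cochain on $\widetilde Z$, with values in $\Z S$, that lifts the constant cochain $1$. Its coboundary therefore represents $\vv$. By the Alexander--Whitney formula, $\vv^d$ is represented, up to an overall sign, by the cocycle
$$\omega(\tilde\sigma)=\big(D(\tilde\sigma_1)-D(\tilde\sigma_0)\big)\otimes\cdots\otimes\big(D(\tilde\sigma_d)-D(\tilde\sigma_{d-1})\big).$$
The hypothesis gives $\omega(\tilde\sigma)=a_P\,\omega(\tilde\sigma')$ for each pair. Hence
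$$\sum_\sigma\varepsilon(\sigma)\,\omega(\tilde\sigma)=\sum_{P=(\sigma,\sigma')}(a_P-1)\,\omega(\tilde\sigma'),$$
which vanishes in the coinvariants of $H$.
\end{proof}

\section{(Higher) Topological Complexity and Simplicial Volume}\label{sec:volume}

We begin with a construction that serves for both theorems. Its input is a connected finite complex $L\supseteq M$, together with elements
$$a_{P,i}\in\pi_1(L,x_0),\qquad P\in\mathcal P,\quad i=1,\ldots,r.$$
Let $\Upsilon$ be the graph with a vertex $c_z$ for each vertex $z$ of $Z$, and with an edge $u_{P,j}$ from $c_{z(\sigma,j)}$ to $c_{z(\sigma',j)}$ for each pair $P=(\sigma,\sigma')$ and each colour $j$. Loops are allowed. The vertices of a component of $\Upsilon$ all have the same colour, so \emph{each $P$ labels at most one edge in each component}.

For $i=1,\ldots,r$, define $f_i\colon\Upsilon\to L$ by sending every vertex to $x_0$, and $u_{P,j}$ to an edge loop representing
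\begin{equation}\label{eq:f}
\gamma_i(\sigma,j)^{-1}\,a_{P,i}\,\gamma_i(\sigma',j).
\end{equation}
Let $X$ be the union of the mapping cylinders of $f_1,\ldots,f_r$ along their common copies of $L$ and $\Upsilon$, and put $G=\pi_1(X,x_0)$. Thus $X$ is a connected finite complex, obtained from $L$ by attaching cells of dimension at most two.

Write $t_{z,i}$ for the edge from $x_0$ to $c_z$ in the $i$th cylinder. There is one new $2$-cell for each triple $(P,i,j)$. With $z=z(\sigma,j)$ and $z'=z(\sigma',j)$, it imposes the relation
\begin{equation}\label{eq:square}
\gamma_i(\sigma,j)\,t_{z,i}\,u_{P,j}=a_{P,i}\,\gamma_i(\sigma',j)\,t_{z',i}.
\end{equation}

\begin{lemma}\label{lem:vanish}
Let $H$ be the image of $\pi_1(L)^r$ in $G^r$. Then $\langle\vv^d,[Z]\rangle$ has zero image in $(I^{\otimes d})_H$.
\end{lemma}

\begin{proof}
For a vertex $z$ of $Z$, choose a path $w$ in $X$ from $c_z$ to $x_0$, and put
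$$D(\tilde z)=(t_{z,1}w,\ldots,t_{z,r}w)\,\Delta\in S.$$
This coset does not depend on $w$. Since $\pi^r$ acts freely on $\widetilde Z$, the formula extends uniquely to a difference $D$.

Now fix $P$ and $j$, and let $w'$ be a path from $c_{z'}$ to $x_0$. Compute $D(\tilde z')$ using $w'$, and $D(\tilde z)$ using $u_{P,j}w'$. The relations \eqref{eq:square}, for $i=1,\ldots,r$, then say that $D(\tilde\sigma_j)=a_PD(\tilde\sigma'_j)$, where $a_P=(a_{P,1},\ldots,a_{P,r})\in H$. So Lemma~\ref{lem:cancel} applies.
\end{proof}

For the rest of this section we make the free choice: $L$ is the wedge of $M$ with one circle for each $(P,i)$, and $a_{P,i}$ is that circle. We use the standard theory of graphs of spaces \cite{SW79}. We also use the fact that an immersion of graphs takes reduced paths to reduced paths, and so is injective on fundamental groups.

\begin{proposition}\label{prop:trees}
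The homomorphism $\pi\to G$ is injective. Moreover, $G$ acts without inversions on two trees $T_1$ and $T_2$, with vertices $o_1\in T_1$ and $o_2\in T_2$, in such a way that
\begin{enumerate}
\item $\pi$ acts freely on the set of edges at $o_k$, for $k=1,2$; and
\item the stabilizers $G_1$ and $G_2$ of $o_1$ and $o_2$ satisfy $G_1\cap G_2=\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By construction, $X$ is a graph of spaces. Its vertex spaces are $L$ and the components of $\Upsilon$, and its edge spaces are $r$ copies of the components of $\Upsilon$. Collapsing $M$ turns $L$ into a wedge of circles $L/M$, and turns $f_i$ into the map $u_{P,j}\mapsto a_{P,i}$. This map is injective on the edges of each component, so it is an immersion on each component. Hence all the edge groups inject. Let $T_1$ be the Bass--Serre tree, and let $o_1$ be the vertex with stabilizer $G_1=\pi_1(L)$. Since $\pi$ is a free factor of $G_1$, it injects into $G$.

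The homomorphism $G_1\to\pi_1(L/M)$ kills $\pi$. It is injective on each edge group, and so on each conjugate of an edge group in $G_1$. These conjugates are the stabilizers of the edges at $o_1$, and they therefore meet $\pi$ trivially. This proves (1) for $k=1$.

For the second tree, we regroup the same $2$-cells. Let $L'$ be the union of $M$ with the vertices $c_z$ and the edges $t_{z,i}$. Let $\Theta$ be the complete bipartite graph on the disjoint union of $\{1,\ldots,r\}$ and $\{0,\ldots,d\}$. For each $d$-simplex $\sigma$, define $h_\sigma\colon\Theta\to L'$ by sending the vertex $i$ of the first set to $x_0$, the vertex $j$ of the second set to $c_{z(\sigma,j)}$, and the edge joining them to the path $\gamma_i(\sigma,j)\,t_{z(\sigma,j),i}$. By \eqref{eq:square}, $X$ is obtained from $L'$ by attaching one cylinder $\Theta\times[0,1]$ for each $P=(\sigma,\sigma')$, along $h_\sigma$ and $h_{\sigma'}$. In this cylinder, $\{i\}\times[0,1]$ is the loop $a_{P,i}$ and $\{j\}\times[0,1]$ is the edge $u_{P,j}$.

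Since the vertices of $\sigma$ are distinct, the composite of $h_\sigma$ with $L'\to L'/M$ is injective on edges, and so is an immersion of graphs. Thus we again have a graph of spaces with injective edge groups. Let $T_2$ be its Bass--Serre tree, and let $o_2$ be the vertex with stabilizer $G_2=\pi_1(L')$. The argument above, applied to $G_2\to\pi_1(L'/M)$, proves (1) for $k=2$.

It remains to prove (2). Clearly $\pi\leq G_1\cap G_2$. An element of $G_1$ outside $\pi$ is given by a reduced word
$$g=g_0\,a_{P_1,i_1}^{\epsilon_1}\,g_1\cdots a_{P_m,i_m}^{\epsilon_m}\,g_m,\qquad m\geq1,\quad g_l\in\pi,\quad \epsilon_l=\pm1,$$
in the free product of $\pi$ and the free group on the $a_{P,i}$. The corresponding loop crosses the cylinders $\Theta\times[0,1]$ a total of $m$ times. Suppose that $g\in G_2$. By the normal form theorem for graphs of groups, there is an $l$ with $P_{l+1}=P_l$ and $\epsilon_{l+1}=-\epsilon_l$ for which $g_l$ is homotopic in $L'$, relative to its endpoints, to $h_\rho(\lambda)$. Here $\rho$ is one of the two simplices of $P_l$, and $\lambda$ is a reduced edge path in $\Theta$ from $i_l$ to $i_{l+1}$.

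The image of $\lambda$ in the graph $L'/M$ is reduced. It is also null-homotopic, because $g_l\in\pi$. So $\lambda$ is constant, which gives $i_l=i_{l+1}$ and $g_l=1$. This contradicts the assumption that the word is reduced.
\end{proof}

The next result explains why we want two trees. Its proof adapts the median construction used with a single tree in \cite{Gro82,BBFIPP14}.

\begin{proposition}\label{prop:extend}
Suppose that a group $G$ and a subgroup $\pi$ satisfy the conclusions of Proposition~\ref{prop:trees}. Let $b_1,b_2\in H^*_b(\pi;\R)$ be classes of degree at least two. Then $b_1\cup b_2$ is the restriction of a class in $H^*_b(G;\R)$.
\end{proposition}

\begin{proof}
Represent $b_1$ and $b_2$ by bounded, alternating, $\pi$-invariant homogeneous cocycles, of degrees $p$ and $q$ respectively, and denote these by the same letters.

For $k=1,2$, let $E_k$ be the disjoint union of $G_k$ and the set of edges at $o_k$. Define $\delta_k\colon G\to E_k$ as follows. If $w\in G_k$, put $\delta_k(w)=w$. Otherwise, let $\delta_k(w)$ be the first edge of the geodesic from $o_k$ to $wo_k$. This map is $\pi$-equivariant. By (1), $\pi$ acts freely on $E_k$, so we may choose an equivariant map $E_k\to\pi$ that is the identity on $\pi\subseteq G_k$. Let $s_k\colon G\to\pi$ be the composite of the two maps. Then
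$$\phi(w_0,\ldots,w_{p+q})=b_1(s_1w_0,\ldots,s_1w_p)\,b_2(s_2w_p,\ldots,s_2w_{p+q})$$
is a bounded, $\pi$-invariant cocycle on $G$. Put
\begin{equation}\label{eq:sum}
\Phi(w_0,\ldots,w_{p+q})=\sum_{g\pi\in G/\pi}\phi(g^{-1}w_0,\ldots,g^{-1}w_{p+q}).
\end{equation}

We claim that at most one term of this sum is non-zero. Suppose that the term indexed by $g\pi$ is non-zero. Since $b_1$ is alternating and $p\geq2$, the elements $\delta_1(g^{-1}w_l)$, for $l=0,1,2$, are distinct. So no two of the geodesics from $go_1$ to the points $w_0o_1$, $w_1o_1$, $w_2o_1$ share an edge. That is, $go_1$ is the median of these three points. In the same way, since $q\geq2$, the vertex $go_2$ is the median of $w_po_2$, $w_{p+1}o_2$, $w_{p+2}o_2$. The two medians determine the cosets $gG_1$ and $gG_2$. By (2), they therefore determine $gG_1\cap gG_2=g\pi$, as claimed.

It follows that $\Phi$ is well-defined and bounded. It is $G$-invariant by construction. It is a cocycle, because each summand is one and only finitely many summands contribute to the coboundary of a given simplex. Finally, if all the $w_l$ lie in $\pi$, then the two medians are $o_1$ and $o_2$. Only the trivial coset can then contribute to \eqref{eq:sum}, and its contribution is $(b_1\cup b_2)(w_0,\ldots,w_{p+q})$.
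\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Take $M=M_1\times M_2$, where $M_1$ and $M_2$ are closed, connected, oriented hyperbolic manifolds of dimensions $2$ and $n-2$. Let $b_1,b_2\in H^*_b(\pi;\R)$ be the pullbacks of their volume classes. These have degree at least two, and $\langle b_1\cup b_2,[M]\rangle\neq0$. Form $X$ and $G$ as above, and let $\mu\in H_n(G;\Z)$ be the image of $[M]$. By Propositions~\ref{prop:trees} and~\ref{prop:extend}, there is a class $\Phi\in H^n_b(G;\R)$ with $\langle\Phi,\mu\rangle\neq0$.

Next we realize $\mu$ by a manifold whose fundamental group is $G$. Form the connected sum of $M$ with finitely many copies of $S^1\times S^{n-1}$, and map the new circles to generators of $G$. The resulting map to $BG$ is surjective on fundamental groups. Since $G$ is finitely presented, the kernel is normally generated by finitely many elements. Represent these by disjoint embedded circles, whose normal bundles are trivial by orientability, and do surgery on them. Because $n\geq4$, we obtain a closed, connected, oriented, smooth manifold $N$ and a map $N\to BG$ that is an isomorphism on fundamental groups. This map is oriented bordant to $M\to BG$, so it takes $[N]$ to $\mu$.

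By fact (a) we have $\|N\|>0$. Facts (b) and (c) then give $\catAm(N^r)=d$.

On the other hand, Poincar\'e duality says that evaluation on $[N^r]$ is an isomorphism
$$H^d(N^r;I^{\otimes d})\cong(I^{\otimes d})_{G^r}.$$
The class $\vv^d$ comes from $BG^r$, and both $[N^r]$ and $[Z]$ map to $\mu\times\cdots\times\mu\in H_d(G^r;\Z)$. Hence $\langle\vv^d,[N^r]\rangle$ is the image of $\langle\vv^d,[Z]\rangle$ in $(I^{\otimes d})_{G^r}$, and this is zero by Lemma~\ref{lem:vanish}. So $\vv^d$ vanishes on $N^r$, and Proposition~\ref{prop:obstruction} gives $\TC_r(N)\leq d-1$.
\end{proof}

\begin{corollary}\label{cor:gap}
For every $m\geq1$, there is a closed oriented $4m$-manifold $W$ with $\|W\|>0$, $\catAm(W\times W)=8m$ and $\TC(W)\leq 7m$.
\end{corollary}

\begin{proof}
Take $W=N^m$, where $N$ is given by Theorem~\ref{thm:manifold} with $n=4$ and $r=2$. Apply facts (b) and (c), and the product inequality $\TC(Y\times Y')\leq\TC(Y)+\TC(Y')$ of \cite{Far03}.
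\end{proof}

\begin{remark}
Proposition~\ref{prop:extend} cannot be proved by extending the factors separately. Take $n=4$ and $r=2$. If both $b_1$ and $b_2$ extended to bounded classes of $G$, the sum of the extensions would give an atoroidal class of degree two on $N$ with non-zero square. The theorem of Grant and Mescher \cite{GM20} would then force $\TC(N)=8$.
\end{remark}

\section{Aspherical Complexes}\label{sec:aspherical}

The complex $X$ of the previous section contains $M$, but its own top obstruction need not vanish. The reason is that the top cohomology of $X^r$ is detected in the coinvariants of $\pi^r$, whereas the cancelling elements $a_P$ lie outside $\pi^r$. We remedy this by taking $L=M$ and choosing the $a_{P,i}$ in $\pi$ itself. The choice must be generic enough to keep the edge groups injective, and a standard ping-pong argument provides this.

\begin{lemma}\label{lem:generic}
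Suppose that $M$ is hyperbolic. There are elements $a_P\in\pi$, for $P\in\mathcal P$, with the following property. If $L=M$ and $a_{P,i}=a_P$ for all $i$, then each map $f_i\colon\Upsilon\to M$ is injective on the fundamental group of every component of $\Upsilon$.
\end{lemma}

\begin{proof}
Let $C\subset\pi$ be the finite set of all elements $\gamma_i(\rho,j)\gamma_i(\rho',j)^{-1}$, where $\rho$ and $\rho'$ are $d$-simplices of $Z$. By \eqref{eq:f}, a non-trivial, cyclically reduced, closed edge path in $\Upsilon$ is taken by $f_i$ to a conjugate of a word
\begin{equation}\label{eq:word}
a_{P_1}^{\epsilon_1}c_1\,a_{P_2}^{\epsilon_2}c_2\cdots a_{P_m}^{\epsilon_m}c_m,\qquad m\geq1,\quad c_l\in C,\quad\epsilon_l=\pm1.
\end{equation}
Each pair labels at most one edge of a component. So we have $(P_{l+1},\epsilon_{l+1})\neq(P_l,-\epsilon_l)$ for all $l$, with indices taken modulo $m$. It suffices to choose the $a_P$ so that every such word is non-trivial.

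The group $\pi$ acts on the sphere at infinity $S^{n-1}$. Consider families of points $\xi_P^{\epsilon}\in S^{n-1}$, indexed by $P\in\mathcal P$ and $\epsilon=\pm1$, such that
$$c\,\xi_Q^{\eta}\neq\xi_P^{\epsilon}\qquad\text{whenever } c\in C \text{ and } (Q,\eta)\neq(P,\epsilon).$$
These families form an open dense subset of $(S^{n-1})^{2|\mathcal P|}$. Since $\pi$ is a cocompact lattice, the pairs of attracting and repelling fixed points of its non-trivial elements are dense in $S^{n-1}\times S^{n-1}$. We may therefore choose such a family in which $\xi_P^{+1}$ and $\xi_P^{-1}$ are the attracting and repelling fixed points of an element $g_P\in\pi$.

Choose closed balls $B_P^\epsilon$ about these points, so small that $cB_Q^\eta\cap B_P^\epsilon=\emptyset$ whenever $c\in C$ and $(Q,\eta)\neq(P,\epsilon)$. Let $a_P$ be a power of $g_P$ so large that, for both signs, $a_P^\epsilon$ maps the complement of $B_P^{-\epsilon}$ into the interior of $B_P^\epsilon$. Then $a_{P_l}^{\epsilon_l}c_l$ maps $B_{P_{l+1}}^{\epsilon_{l+1}}$ into the interior of $B_{P_l}^{\epsilon_l}$. Hence the word \eqref{eq:word} maps the closed ball $B_{P_1}^{\epsilon_1}$ into its own interior, and is not the identity.
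\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aspherical}]
Form $X$ with $L=M$ and the elements of Lemma~\ref{lem:generic}. Then $X$ is a graph of aspherical spaces with injective edge groups. So $X$ is aspherical, and $\pi\to G$ is injective \cite{SW79}. Also $\dim X=n$.

The cells of $X^r$ that lie outside $Z=M^r$ have dimension at most $(r-1)n+2$. This is less than $d$, because $n\geq3$. Thus $H^d(X^r,Z;I^{\otimes d})=0$, and the restriction
$$H^d(X^r;I^{\otimes d})\longrightarrow H^d(Z;I^{\otimes d})\cong(I^{\otimes d})_{\pi^r}$$
is injective. It takes $\vv^d$ to $\langle\vv^d,[Z]\rangle$. This is zero by Lemma~\ref{lem:vanish}, in which we now have $H=\pi^r$. By Proposition~\ref{prop:obstruction}, $\TC_r(X)\leq d-1$.

Since $\pi^r\to G^r$ is injective and subgroups of amenable groups are amenable, an amenable open cover of $X^r$ restricts to one of $Z$. Facts (a)--(d) give $\catAm(Z)=d$. Therefore $d\leq\catAm(X^r)\leq\dim X^r=d$.
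\end{proof}

\begin{corollary}\label{cor:groups}
For every $m\geq1$, there is a finite aspherical complex $Y$ with $\catAm(Y\times Y)=6m$ and $\TC(Y)\leq5m$.
\end{corollary}

\begin{proof}
Take $Y=X^m$, where $X$ is given by Theorem~\ref{thm:aspherical} with $n=3$ and $r=2$. The product inequality bounds $\TC(Y)$. The complex $Y\times Y$ has dimension $6m$ and contains $M^{2m}$, injectively on fundamental groups. So its amenable category is $6m$, by the argument just given.
\end{proof}

\section{Open Questions}\label{sec:questions}

\subsection{}
Theorem~\ref{thm:manifold} gives manifolds and Theorem~\ref{thm:aspherical} gives aspherical complexes, but neither produces an aspherical manifold. Is $\TC(N)=2\dim N$ for every closed aspherical manifold $N$ with $\|N\|>0$?

\subsection{}
What is the least constant $\kappa$ such that $\catAm(X\times X)\leq\kappa\,\TC(X)$ for all connected finite complexes $X$? We have $\kappa\leq2$, because $\cat(X\times X)\leq2\,\cat(X)\leq 2\,\TC(X)$. Corollary~\ref{cor:groups} gives $\kappa\geq6/5$.

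\subsection{}
The manifold in Theorem~\ref{thm:manifold} depends on $r$. If $N$ is a fixed closed oriented manifold with $\|N\|>0$, must we have $\TC_r(N)=r\dim N$ for all sufficiently large $r$?

\end{document}
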